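\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sumint}{\sum\hspace{-1.3em}\int}
\newcommand{\psib}{\bar\psi}

\begin{document}

\title{Fierz-complete NJL model beyond the pointlike limit:\\ universal phase boundary and spin-two pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase boundary of the Nambu--Jona-Lasinio model with one fermion species has been reported to depend strongly on whether a Fierz-complete set of pointlike four-fermion channels is used. We compute this boundary without the pointlike truncation, in the regime where the critical temperature $T_0$ is small compared to the cutoff $\Lambda$. We first show that the pointlike flows have no limit there: their curvature $\kappa$ grows like $\ln(\Lambda/T_0)$, even with a Fierz-complete basis. Assuming the standard triviality scenario for the vacuum transition, we then find that the chiral boundary of the full model tends to the second-order line $T^2+\kappa\mu^2=T_0^2$ with $\kappa=(2\sqrt{10}-5)/\pi^2$. This value is independent of the Fierz basis and of the bare couplings in the other channels. We also compute the first correction, which is universal as well. Finally, the ground state beyond the end of the chiral boundary is not symmetric. It is a superfluid of pairs with total angular momentum two, which no pointlike basis can detect, and its critical temperature is $\mu\,(\mu/\Lambda)^{12+o(1)}$.
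\end{abstract}

\maketitle

\section{Introduction}

Much of our picture of chiral symmetry breaking at finite temperature $T$ and chemical potential $\mu$ comes from the Nambu--Jona-Lasinio (NJL) model~\cite{NJL,Reviews}. Its predictions depend on the approximation used. Mean-field results, for example, change under Fierz transformations of the action~\cite{JW}.

Braun, Leonhardt and Pospiech~\cite{BLP} removed this ambiguity for a single fermion species. They integrated numerically the renormalization group (RG) flow of a Fierz-complete set of pointlike four-fermion couplings. With the critical temperature $T_0=T_{\rm cr}(\mu=0)$ fixed to $0.15$ times the cutoff $\Lambda$, they found that a one-channel approximation overestimates the curvature of the phase boundary by $44\%$. They also found a chemical potential $\mu_{\rm cr}$ above which no symmetry appears to be broken. The approach was later extended to two flavors and to quark-gluon dynamics~\cite{BLP23}. Its regulator and its expansion point violate the Silver-Blaze property~\cite{Cohen}, as noted in Ref.~\cite{BLP} and analyzed in Ref.~\cite{BDST}. Curvatures which include order-parameter fluctuations have been obtained from truncated flows of the quark-meson model~\cite{PR}, and regulator effects remain under study~\cite{Stoll,Khunjua}. To our knowledge, no calculation of the NJL phase boundary with a small control parameter is available for a fixed, small number of fermion species.

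In this work we give such a calculation in the scaling regime $T_0\ll\Lambda$. The control parameter is $1/\ln(\Lambda/T_0)$. We obtain the curvature, the whole chiral boundary and its end point in closed form, together with their first corrections. We also show that the symmetric Fermi liquid beyond the end point is unstable.

The tools are known. They are the equivalence of NJL and Yukawa models~\cite{Equiv}, the infrared (IR) fixed ratio of couplings~\cite{FixedRatio}, and dimensional reduction~\cite{KLRS}. The last has been applied to Yukawa models at $\mu=0$~\cite{YukawaDR} and, closest to our two-loop calculation, to the electroweak theory at $\mu\neq0$~\cite{Gynther}. Pairing by scalar exchange was studied for total angular momentum $J=0$ in Ref.~\cite{PisarskiRischke}. Helicity partial waves were used to classify pairing in quark matter in Ref.~\cite{Fujimoto}. That repulsion in low partial waves does not preclude pairing in higher ones goes back to Kohn and Luttinger~\cite{KL}. What is new here is the universal phase boundary with its correction, the divergence of the pointlike curvature, and the $J=2$ instability of this model.

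Section~\ref{sec:model} defines the model and states our assumptions. Section~\ref{sec:fp} treats the vacuum flows, and Sec.~\ref{sec:ps} the phase structure. We conclude in Sec.~\ref{sec:conc}. The loop calculations are given in the appendices.

\section{Model}\label{sec:model}

We consider the Euclidean action
\begin{equation}
S=\int_0^{1/T}\!\dd\tau\int\!\dd^3x\,\Big\{\psib(\I\gamma_\nu\partial_\nu-\I\mu\gamma_0)\psi
+\tfrac12\bar\lambda_\sigma\big[(\psib\psi)^2-(\psib\gamma_5\psi)^2\big]
-\tfrac12\bar\lambda_{\rm V}(\psib\gamma_\nu\psi)^2\Big\}.
\label{eq:S}
\end{equation}
It has a $U_{\rm V}(1)\times U_{\rm A}(1)$ symmetry, and for one Dirac field its two channels are Fierz-complete in the vacuum. In a medium, the vector coupling splits into a temporal part $\lambda_{\rm V}^\parallel$ and a spatial part $\lambda_{\rm V}^\perp$. Where it costs nothing we allow for $N$ Dirac fields with flavor-singlet bilinears. The model of Ref.~\cite{BLP} is $N=1$.

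The scaling regime is reached by tuning $\bar\lambda_\sigma$ towards its critical value from the broken side, with $\bar\lambda_{\rm V}$ fixed. Our results for the full model rest on two assumptions.
\begin{itemize}
\item[(i)] The regularization preserves the Poincar\'e, discrete and internal symmetries, and it depends on $\mu$ only analytically through the combination $p_0+\I\mu$. This is the Silver-Blaze condition~\cite{BDST}. A higher-derivative kinetic term is an example.
\item[(ii)] The vacuum transition is continuous. Its only critical modes are the fermions and the chiral order parameter, and their interactions become weak in the IR, with a stable potential.
\end{itemize}
Assumption (ii) is the usual triviality scenario. It holds in the $1/N$ expansion~\cite{Equiv} and is consistent with the continuous transition with mean-field exponent found in Ref.~\cite{BLP}. We do not prove it.

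Under these assumptions, the physics far below $\Lambda$ is described by the most general local Lagrangian for the critical modes. With $\phi=(\sigma,\pi)$ and the standard Euclidean phase convention for $\psib$, it reads
\begin{equation}
\mathcal L=\psib(\gamma_\nu\partial_\nu-\mu\gamma_0)\psi+h\,\psib(\sigma+\I\gamma_5\pi)\psi
+\tfrac12(\partial_\nu\phi)^2+\tfrac12m^2\phi^2+\tfrac14u\,(\phi^2)^2+\mathcal O(\Lambda^{-2}).
\label{eq:Y}
\end{equation}
The $U_{\rm A}(1)$ symmetry forbids operators of dimension five. All residual four-fermion interactions, in any Fierz basis, have dimension six. They renormalize $m^2$, $h$ and $u$, and otherwise give relative corrections of order $T^2/\Lambda^2$ and $\mu^2/\Lambda^2$, up to logarithms. Thus Eq.~\eqref{eq:Y} omits no channel.

By (i), $\mu$ enters like a constant $U_{\rm V}(1)$ gauge field. Since $\phi$ is neutral, Eq.~\eqref{eq:Y} cannot contain a term $\mu^2\phi^2$. Such a term would change the curvature by an amount that is not suppressed by $\Lambda$, so (i) is essential.

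\section{Vacuum fixed-point structure and scaling limit}\label{sec:fp}

We begin with the pointlike flow for $N=1$. In terms of the RG scale $k$, $t=\ln(k/\Lambda)$, $\lambda_i=k^2\bar\lambda_i$ and $v_4=1/(32\pi^2)$, it is~\cite{BLP}
\begin{equation}
\partial_t\lambda_\sigma=2\lambda_\sigma-8v_4(\lambda_\sigma^2+4\lambda_\sigma\lambda_{\rm V}+3\lambda_{\rm V}^2),\qquad
\partial_t\lambda_{\rm V}=2\lambda_{\rm V}-4v_4(\lambda_\sigma+\lambda_{\rm V})^2 .
\label{eq:pl}
\end{equation}
The ratio $r=\lambda_{\rm V}/\lambda_\sigma$ obeys $\partial_tr=-4v_4\lambda_\sigma(1+r)(1+2r)(1-3r)$. The critical trajectory starting at $r=0$ therefore ends at the fixed point $\lambda^*=(3\pi^2,\pi^2)$. The stability matrix there is
\begin{equation}
\begin{pmatrix}-1/2&-9/2\\-1&1\end{pmatrix},
\end{equation}
with eigenvalues $-2$ and $5/2$. The left eigenvector for $-2$ is $(2,3)$, so the relevant scaling variable is
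\begin{equation}
g=\frac{2\,\delta\lambda_\sigma+3\,\delta\lambda_{\rm V}}{9\pi^2},\qquad \delta\lambda=\lambda-\lambda^* .
\label{eq:g}
\end{equation}
On the outgoing ray $\lambda=(1+g)\lambda^*$ we have $g=k_0^2/(k^2-k_0^2)$, where $k_0$ is the scale at which the couplings diverge. The same solution holds in the one-channel approximation, with $\lambda_\sigma=8\pi^2(1+g)$.

Equation~\eqref{eq:pl} follows the relevant parameter $m^2$ of Eq.~\eqref{eq:Y}. It misses the two marginal couplings $h$ and $u$, which encode the momentum dependence of the four-fermion vertex and the eight-fermion vertex. We parametrize them by
\begin{equation}
y=\frac{h^2}{16\pi^2},\qquad \rho=\frac{u}{h^2},
\end{equation}
defined at the $\overline{\rm MS}$ scale $M$. Their known flow~\cite{Zerf} takes the form (see App.~\ref{app:flow})
\begin{equation}
M\partial_My=4(N+1)y^2+\mathcal O(y^3),\qquad
M\partial_M\rho=4y\big[5\rho^2+(N-1)\rho-2N\big]+y^2R(\rho)+\mathcal O(y^3),
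\label{eq:yflow}
\end{equation}
with
\begin{equation}
R(\rho)=-248\rho^3+(32-80N)\rho^2+(32N-14)\rho+64N .
\label{eq:R}
\end{equation}
The first equation gives
\begin{equation}
1/y=4(N+1)\ln(\Lambda/M)+\mathcal O\big(\ln\ln(\Lambda/M)\big).
\label{eq:y}
\end{equation}
The square bracket in Eq.~\eqref{eq:yflow} has one positive zero $\rho_*$, and it has the sign of $\rho-\rho_*$ for $\rho\geq0$. Since $\int y\,\dd\ln M$ diverges in the IR, every weakly coupled trajectory with $\rho\geq0$ converges to $\rho_*$. Linearizing around it, we find
\begin{equation}
\rho=\rho_*+\rho_1y+\mathcal O(y^2,y^\omega),\qquad
\rho_*=\frac{1-N+s}{10},\qquad \rho_1=\frac{R(\rho_*)}{4(N+1-s)},\qquad \omega=\frac{s}{N+1},
\label{eq:rho}
\end{equation}
where $s=\sqrt{N^2+38N+1}$. The initial value of $\rho$ enters only through the term of order $y^\omega$. As $\omega>1$, both $\rho_*$ and $\rho_1$ are universal. For $N=1$,
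\begin{equation}
\rho_*=\sqrt{2/5},\qquad \rho_1\approx0.379,\qquad \omega=\sqrt{10}.
\end{equation}

\section{Phase structure}\label{sec:ps}

We define the curvature of the phase boundary as in Ref.~\cite{BLP},
\begin{equation}
\kappa=-T_0\frac{\dd^2T_{\rm cr}}{\dd\mu^2}\bigg|_{\mu=0}=-\frac{\dd (T_{\rm cr}^2)}{\dd(\mu^2)}\bigg|_{\mu=0}.
\label{eq:kdef}
\end{equation}

Let us first see what the pointlike flows of Ref.~\cite{BLP} predict in the scaling regime. Assumptions (i) and (ii) are not used for this. In the one-channel approximation, the curvature can be found in closed form (App.~\ref{app:thr}):
\begin{equation}
\kappa_{\text{1-ch}}=\frac{3}{\pi^2}\left[\ln\frac{\Lambda}{\pi T_0}+\frac{\gamma}{2}\right].
\label{eq:k1}
\end{equation}
Here $\gamma$ is Euler's constant, and the corrections are exponentially small in $\Lambda^2/(4T_0^2)$. At $T_0/\Lambda=0.15$ this gives $\kappa/2=0.158$, while the fitted value tabulated in Ref.~\cite{BLP} is $0.157$. We infer that the tabulated values refer to $\kappa/2=-T_0\,\dd T_{\rm cr}/\dd(\mu^2)$, and we double them when comparing.

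The logarithm in Eq.~\eqref{eq:k1} comes from the particle-particle loop at zero external momenta. Fierz completeness does not remove it. For $T,\mu,k_0\ll k\ll\Lambda$, the relevant variable obeys (App.~\ref{app:flow})
\begin{equation}
\partial_tg=-2g+\alpha\,\frac{\mu^2}{k^2},\qquad
\alpha=\begin{cases}2&\text{one channel},\\ 5/9&\text{two channels},\\ 1&\text{Fierz-complete}.\end{cases}
\label{eq:alpha}
\end{equation}
The source has the same scaling as $g$ itself, so that
\begin{equation}
k^2g=k_0^2-\alpha\mu^2\ln(\Lambda/k)+\mathcal O(\mu^2).
\end{equation}
The other directions are irrelevant and acquire no logarithm. To first order in $\mu^2$ and to logarithmic accuracy, the chemical potential therefore replaces $k_0^2$ by $k_0^2-\alpha\mu^2\ln(\Lambda/k_0)$. At $\mu=0$ and far below $\Lambda$, the flow contains only the scales $k_0$ and $T$, so $T_0/k_0$ tends to a pure number in each truncation. It follows that
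\begin{equation}
\kappa_{\text{pointlike}}=\alpha\,(T_0/k_0)^2\ln(\Lambda/T_0)+\mathcal O(1).
\label{eq:kdiv}
\end{equation}
For one channel, $(T_0/k_0)^2=3/(2\pi^2)$, and Eq.~\eqref{eq:kdiv} agrees with Eq.~\eqref{eq:k1}. Hence the curvature diverges as $T_0/\Lambda\to0$ in all three truncations.

We now turn to the full model. For $y\ll1$, the fermions and the nonstatic modes of $\phi$ can be integrated out perturbatively. This leaves a three-dimensional $O(2)$ theory with quartic coupling $uT$ and mass parameter
\begin{equation}
m_3^2=m^2+\frac{uT^2}{3}+Nh^2\left(\frac{T^2}{6}+\frac{\mu^2}{2\pi^2}\right)+\mathcal O(h^4).
\label{eq:m3}
\end{equation}
This theory is critical at $m_3^2=\mathcal O(u^2T^2\ln u)$. At leading order the boundary is thus $m_3^2=0$. We divide by $h^2$, insert $\rho=\rho_*$ and eliminate $m^2$ in favor of $T_0$. All couplings drop out, and we obtain
\begin{equation}
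T_{\rm cr}^2+\kappa_0\,\mu^2=T_0^2,\qquad
\kappa_0=\frac{3}{\pi^2}\,\frac{N}{N+2\rho_*}=\frac{15N}{\pi^2\big(4N+1+\sqrt{N^2+38N+1}\big)} .
\label{eq:main}
\end{equation}
This is exact in the limit $T_0/\Lambda\to0$. For the model of Ref.~\cite{BLP}, the curvature and the end point $\mu_{\rm cr}$ of the chiral boundary are
\begin{equation}
\boxed{\;\kappa_0=\frac{2\sqrt{10}-5}{\pi^2}\approx0.134,\qquad
\frac{\mu_{\rm cr}}{T_0}=\frac{\pi}{\sqrt{2\sqrt{10}-5}}\approx2.73\;}
\label{eq:main1}
\end{equation}
For $N\to\infty$ we recover the mean-field value $3/\pi^2$. At $N=1$ that value is too large by a factor $2.26$. The difference comes from the term $uT^2/3$, that is, from thermal fluctuations of the order parameter. Table~\ref{tab} collects the results.

\begin{table}[t]
\begin{tabular}{l|c|c}
\hline\hline
treatment & $\kappa$ at $T_0/\Lambda=0.15$ & $\kappa$ for $T_0/\Lambda\to0$\\
\hline
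pointlike, one channel & $0.314$ & $(3/\pi^2)\ln(\Lambda/T_0)$\\
pointlike, two channels & $0.216$ & $\frac59(T_0/k_0)^2\ln(\Lambda/T_0)$\\
pointlike, Fierz-complete & $0.218$ & $(T_0/k_0)^2\ln(\Lambda/T_0)$\\
mean field, with condition (i) & -- & $3/\pi^2$\\
full model & -- & $(2\sqrt{10}-5)/\pi^2$\\
\hline\hline
\end{tabular}
\caption{Curvature for $N=1$. The middle column is taken from Ref.~\cite{BLP} and converted to the normalization~\eqref{eq:kdef}.}
\label{tab}
\end{table}

The same expansion determines the order of the transition, which the pointlike flow leaves open. The fermion loop adds $4Nh^2yL_f$ to the quartic coupling and $2NyL_f$ to the coefficient of the gradient term, where
\begin{equation}
L_f=2\ell-2\,{\rm Re}\,\Psi(\tfrac12+\I x),\qquad \ell=\ln\frac{M}{4\pi T},\qquad x=\frac{\mu}{2\pi T},
\end{equation}
and $\Psi$ is the digamma function. For $T\to0$ we have $L_f\to2\ln(M/2\mu)$. With $M\sim T_0$, $L_f$ is therefore bounded along the entire line~\eqref{eq:main}, and both corrections are of relative order $y$. Boson loops add the ordinary running of $u$ between the scales $\mu$ and $T$, which cannot change its sign.

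At larger fields or momenta, the loop terms not contained in $m_3^2$ remain smaller than $u\phi^4$ and $q^2\phi^2$ by a factor $y$, apart from logarithms which are absorbed in the running couplings. There is thus no competing minimum and no instability at nonzero wave vector. The transition is continuous and of three-dimensional $O(2)$ type along the whole line, with no tricritical or Lifshitz point. We exclude from this statement temperatures which are exponentially small in $1/y$, where pairing sets in.

Next we compute the first correction. It requires $m_3^2$ at two loops and one nonperturbative number. For the three-dimensional $O(2)$ theory with potential $\frac12m_3^2\phi^2+\frac{U}{4!}(\phi^2)^2$, Arnold and Moore~\cite{AM} determined the critical $\overline{\rm MS}$ mass
\begin{equation}
m_{3,\rm cr}^2(M)=U^2\left[\hat r+\frac{2}{9(4\pi)^2}\ln\frac{3M}{U}\right],\qquad \hat r=0.0019201(21).
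\label{eq:AM}
\end{equation}
In our case $U=6uT$. Combining this with App.~\ref{app:2loop}, we find that the boundary is the curve $\mathcal E(T,\mu)=-m^2/h^2$, with
\begin{align}
\mathcal E={}&\frac{N+2\rho}{6}\,T^2+\frac{N\mu^2}{2\pi^2}
+y\Big\{\rho^2T^2\big[8\ln(8\pi\rho y)-4\ell+C\big]-8N(1-\rho)\,W+N\Big(T^2+\frac{\mu^2}{\pi^2}\Big)L_f\Big\},
\label{eq:E}\\
W={}&T^2\Big[\frac{\ln2}{6}+2x^2(1+\ell)+4\Phi(x)-4x\Phi'(x)\Big],\qquad
\Phi(x)=\int_0^x\!\dd x'\,{\rm Im}\ln\Gamma(\tfrac12+\I x').
\label{eq:W}
\end{align}
The constant is $C=4+4\zeta'(-1)/\zeta(-1)-576\pi^2\hat r=1.025(12)$.

To extract the curvature we choose $M=\pi\E^{-\gamma}T_0$. At $T=T_0$ and small $x$, this gives $\ell=-\gamma-2\ln2$, $L_f\simeq-14\zeta(3)x^2$ and $W\simeq T_0^2(\frac16\ln2+2x^2)$. Then $\kappa=\partial_{\mu^2}\mathcal E/\partial_{T^2}\mathcal E$, taken at fixed $M$, becomes
\begin{equation}
\kappa=\frac{N}{\pi^2}\;
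\frac{\frac12-y\big[4(1-\rho)+\frac72\zeta(3)\big]}
{\frac{N+2\rho}{6}+y\Big\{\rho^2\big[8\ln(16\pi\rho y)+4\gamma+C+2\big]-\frac43N(1-\rho)\ln2-N\Big\}} ,
\label{eq:kNLO}
\end{equation}
with $\rho=\rho_*+\rho_1y$. For the end point we use Stirling's formula in Eq.~\eqref{eq:W}, which yields
\begin{equation}
\mathcal E(0,\mu)=\frac{N\mu^2}{\pi^2}\Big\{\frac12+y\big[L-2(1-\rho)(3+L)\big]\Big\},\qquad L=2\ln\frac{M}{2\mu},
\end{equation}
and we solve $\mathcal E(0,\mu_{\rm cr})=\mathcal E(T_0,0)$. For $N=1$ the results are
\begin{align}
\kappa&=\frac{2\sqrt{10}-5}{\pi^2}\Big[1-8.48\,y\,(\ln y+5.09)+\mathcal O(y^2\ln^2y)\Big],
\label{eq:kN1}\\
\frac{\mu_{\rm cr}}{T_0}&=\frac{\pi}{\sqrt{2\sqrt{10}-5}}\Big[1+4.24\,y\,(\ln y+4.47)+\mathcal O(y^2\ln^2y)\Big].
\label{eq:muN1}
\end{align}

The microscopic action enters these expressions only through $y$. A change of $\bar\lambda_{\rm V}$, or of the regulator within class (i), shifts $1/y$ by an amount of order one at fixed $T_0/\Lambda$. It therefore changes $\kappa$ only at relative order $y^2\ln y$. One can also trade $y$ for an observable. The vacuum fermion mass is $m_{\rm f}^2=-m^2/\rho$ at leading order, so
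\begin{equation}
y=\frac{3\rho_*}{8\pi^2(N+2\rho_*)}\left(\frac{m_{\rm f}}{T_0}\right)^2,
\end{equation}
with a prefactor $0.0106$ for $N=1$. Equations~\eqref{eq:kN1} and~\eqref{eq:muN1} are then relations between observables with no free parameter.

Equation~\eqref{eq:kN1} also shows where the expansion is useful. The correction stays within about $4\%$ for $y\leq0.01$ and reaches $20\%$ at $y=0.02$. By Eq.~\eqref{eq:y}, these values correspond roughly to $\ln(\Lambda/T_0)\approx13$ and $7$. The choice $T_0/\Lambda=0.15$ lies outside this range, and we make no prediction for it.

The leading-order argument carries over to the two-flavor model with $N_c$ colors and broken $U_{\rm A}(1)$ symmetry~\cite{BLP23}. There $\phi$ has four components and $N=2N_c$. The one-loop flow is that of a Higgs doublet with equal up and down Yukawa couplings~\cite{MV}:
\begin{equation}
M\partial_My=4Ny^2,\qquad M\partial_M\rho=4y\,(6\rho^2+N\rho-2N).
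\end{equation}
The bosonic term in Eq.~\eqref{eq:m3} becomes $uT^2/2$, so that $\kappa_0=3N/[\pi^2(N+3\rho_*)]$. For three colors we find $\rho_*=1$ and $\kappa_0=2/\pi^2$.

We finally return to $N=1$ and ask whether the symmetric state is stable for $\mu_{\rm cr}<\mu\ll\Lambda$. At $T=0$ it is a weakly interacting Fermi liquid, and the field $\phi$ has the screening mass $m_\phi^2\simeq h^2(\mu^2-\mu_{\rm cr}^2)/(2\pi^2)$. In units of the density of states, the exchange of $\phi$ gives an interaction of order $y$. It dominates over loop corrections, which are of order $y^2$ up to logarithms, and over contact terms, which are of order $\mu^2/\Lambda^2$.

For two fermions of equal chirality, $\sigma$ and $\pi$ exchange cancel. The $J=0$ attraction found for a single real scalar~\cite{PisarskiRischke} is thus absent. A pair of opposite chiralities on the Fermi surface has total helicity one, hence $J\geq1$. Its partial-wave amplitudes are (App.~\ref{app:pw})
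\begin{equation}
V_J=\frac{h^2}{8\mu^2}\Big(\!-\frac12\Big)^{J-1}\int_{-1}^1\!\dd\eta\,\frac{(1-\eta)^{J-1}(1+\eta)^{J+1}}{(1+\eta+\delta)^J}
\;\xrightarrow{\;\delta\to0\;}\;\frac{(-1)^{J-1}h^2}{2J(J+1)\,\mu^2},\qquad \delta=\frac{m_\phi^2}{2\mu^2}.
\label{eq:VJ}
\end{equation}
Odd $J$ are repulsive and even $J$ are attractive. Raising $J$ by one multiplies the modulus of the integrand by $(1-\eta^2)/[2(1+\eta+\delta)]<1$. The strongest attraction is therefore at $J=2$, for every $m_\phi$.

In the scaling regime $\delta=\mathcal O(y)$, so $V_2=-h^2/(12\mu^2)$ at leading order. The density of states per chirality is $\mu^2/(2\pi^2)$. The Cooper ladder then diverges at the temperature $T_{\rm pair}$ given by $\frac{\mu^2}{2\pi^2}|V_2|\ln(\mu/T_{\rm pair})=1$. Using Eq.~\eqref{eq:y} at $M\sim\mu$, we obtain
\begin{equation}
\ln\frac{\mu}{T_{\rm pair}}=\frac{3}{2y}\,[1+o(1)],\qquad\text{that is,}\qquad
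\frac{T_{\rm pair}}{\mu}=\Big(\frac{\mu}{\Lambda}\Big)^{12+o(1)}.
\label{eq:Tp}
\end{equation}
The pair condensate carries fermion number two and no axial charge. It breaks $U_{\rm V}(1)$ and rotational symmetry. Thus $\mu_{\rm cr}$ marks the restoration of chiral symmetry only. A fermion bilinear without derivatives has $J\leq1$, so a pointlike basis cannot see this instability, whether or not it is Fierz-complete. Unlike in the Kohn--Luttinger mechanism, the attraction is present already at first order in $h^2$.

\section{Conclusions}\label{sec:conc}

We have determined the phase structure of the single-species NJL model for $T_0\ll\Lambda$, including all four-fermion channels, their momentum dependence and the fluctuations of the order parameter. Under the assumptions of Sec.~\ref{sec:model}, the chiral boundary tends to a second-order ellipse with $\kappa=(2\sqrt{10}-5)/\pi^2$ and $\mu_{\rm cr}\approx2.73\,T_0$. The first correction is given by Eqs.~\eqref{eq:E}--\eqref{eq:muN1}. Beyond $\mu_{\rm cr}$ the ground state is a $J=2$ superfluid.

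Fierz completeness removes the dependence on the basis, but it does not make the pointlike flow accurate in this regime. The pointlike curvature diverges logarithmically, and the leading pairing channel is missing. The values obtained here can serve as benchmarks for improved truncations, for example those using dynamical bosonization.

Our results are asymptotic. They do not replace numerical work at $T_0/\Lambda\sim0.1$, where the answer depends on the cutoff scheme. We have also not determined the prefactor of $T_{\rm pair}$, or which $J=2$ state is selected.

\appendix

\section{Threshold Functions}\label{app:thr}

Let $\nu=(2n+1)\pi T$, $Q^2=\nu^2+\vec p^{\,2}$, $z=(\nu+\I\mu)^2+\vec p^{\,2}$ and $c=1/(16\pi^2)$. The regulator of Ref.~\cite{BLP} satisfies $(1+r_\psi)^{-2}=1-\E^{-|z|/k^2}$. Its four threshold functions can therefore be written as
\begin{equation}
k^2l_a=2\pi^2\,\partial_tI_a(k),\qquad I_a(k)=\sumint\;\E^{-|z|/k^2}G_a,\qquad \sumint\;\equiv T\sum_n\int\!\frac{\dd^3p}{(2\pi)^3},
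\label{eq:Ia}
\end{equation}
with
\begin{equation}
G_{\parallel+}=\frac{(\nu+\I\mu)^2}{z^2},\quad G_{\perp+}=\frac{\vec p^{\,2}}{z^2},\quad
G_{\parallel\pm}=\frac{\nu^2+\mu^2}{|z|^2},\quad G_{\perp\pm}=\frac{\vec p^{\,2}}{|z|^2}.
\end{equation}
We write $I_+$ and $I_\pm$ for the sums of the $\parallel$ and $\perp$ parts, and likewise for $l_a$.

\subsection{One-Channel Curvature}

The one-channel flow is $\partial_t\lambda_\sigma=2\lambda_\sigma-16v_4\lambda_\sigma^2(3l_+-l_\pm)$. Integrating it from $\Lambda$ to $0$ gives the boundary $3I_+(\Lambda)-I_\pm(\Lambda)=1/\bar\lambda_\sigma(\Lambda)$.

We put $f=\E^{-Q^2/\Lambda^2}$ and $f'=-f/\Lambda^2$, and use $|z|=Q^2+\mu^2(2\nu^2/Q^2-1)+\mathcal O(\mu^4)$. The coefficients of $\mu^2$ are
\begin{equation}
I_+^{(2)}=\sumint\;\Big[f\Big(\frac1{Q^4}-\frac{4\nu^2}{Q^6}\Big)+f'\Big(\frac{2\nu^2}{Q^4}-\frac1{Q^2}\Big)\Big],\qquad
I_\pm^{(2)}=I_+^{(2)}+2K_2,\qquad K_j\equiv\sumint\;\frac{f}{Q^{2j}} .
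\end{equation}
The identity $\int\dd^3p\;\partial_i(p_if/Q^4)=0$ turns the first term of $I_+^{(2)}$ into $2f'\vec p^{\,2}/Q^4$. Hence $I_+^{(2)}=-K_1/\Lambda^2$, and
\begin{equation}
3I_+-I_\pm=2K_1-2\mu^2\big(K_2+K_1/\Lambda^2\big)+\mathcal O(\mu^4).
\label{eq:A4}
\end{equation}
Poisson summation gives
\begin{equation}
\sumint\;\E^{-aQ^2}=\frac{c}{a^2}\,\vartheta(a),\qquad \vartheta(a)=\sum_{j\in\mathbb Z}(-1)^j\E^{-j^2/(4aT^2)}.
\end{equation}
Up to exponentially small terms, we then have
\begin{equation}
K_1=c\int_{\Lambda^{-2}}^\infty\!\frac{\dd a}{a^2}\,\vartheta=c\Lambda^2-\frac{T^2}{24},\qquad
K_2+\frac{K_1}{\Lambda^2}=c\int_{\Lambda^{-2}}^\infty\!\frac{\dd a}{a}\,\vartheta=c\Big[2\ln\frac{\Lambda}{\pi T}+\gamma\Big].
\end{equation}
Equation~\eqref{eq:A4} now gives $\kappa=24(K_2+K_1/\Lambda^2)$, which is Eq.~\eqref{eq:k1}. The expression for $K_1$ also gives $ck_0^2=T_0^2/24$.

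\subsection{Expansion for Small Chemical Potential}

For $k\gg T,\mu$, the Matsubara sum in Eq.~\eqref{eq:Ia} becomes an integral. The $\mu^2$ terms which arise from expanding the exponential are then independent of $k$, by dimensional analysis, and do not contribute to $l_a$. If $G_a$ contains the term $A_a\mu^2/Q^4$, it follows that
\begin{equation}
\delta l_a=\langle A_a\rangle\,\frac{\mu^2}{4k^2},
\end{equation}
where the brackets denote the four-dimensional angular average.

For the two $+$ functions, the $\mu^2$ term is the $\nu$ derivative of a homogeneous function of degree $-3$, and its average vanishes. For the $\pm$ functions we use
\begin{equation}
\frac{1}{|z|^2}=\frac1{Q^4}+\mu^2\,\frac{2Q^2-4\nu^2}{Q^8}+\dots,\qquad
\Big\langle\frac{\nu^2}{Q^2}\Big\rangle=\frac14,\qquad
\Big\langle\frac{\nu^4}{Q^4}\Big\rangle=\Big\langle\frac{\nu^2\vec p^{\,2}}{Q^4}\Big\rangle=\frac18 .
\end{equation}
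This gives $\langle A_{\parallel\pm}\rangle=1+\frac12-\frac12=1$ and $\langle A_{\perp\pm}\rangle=\frac32-\frac12=1$. Thus
\begin{equation}
\delta l_{\parallel+}=\delta l_{\perp+}=0,\qquad \delta l_{\parallel\pm}=\delta l_{\perp\pm}=\frac{\mu^2}{4k^2}.
\label{eq:dl}
\end{equation}

\section{RG Flow Equations}\label{app:flow}

\subsection{Pointlike Flow}

We evaluate the three flow equations in App.~D of Ref.~\cite{BLP} at $(\lambda_\sigma,\lambda_{\rm V}^\parallel,\lambda_{\rm V}^\perp)=\pi^2(3,1,1)$. With Eq.~\eqref{eq:dl}, their $\mu$-dependent parts are
\begin{align}
\delta\beta_\sigma&=16v_4\pi^4\,(12\,\delta l_{\perp\pm}+12\,\delta l_{\parallel\pm})=3\pi^2\mu^2/k^2,\nonumber\\
\delta\beta_{\rm V}^\parallel&=16v_4\pi^4\,(-12\,\delta l_{\perp\pm}+52\,\delta l_{\parallel\pm})=5\pi^2\mu^2/k^2,\\
\delta\beta_{\rm V}^\perp&=16v_4\pi^4\,(\tfrac{28}{3}\,\delta l_{\perp\pm}-12\,\delta l_{\parallel\pm})=-\tfrac13\pi^2\mu^2/k^2.\nonumber
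\end{align}
In the linearized vacuum flow, the difference $\lambda_{\rm V}^\parallel-\lambda_{\rm V}^\perp$ decouples and has the eigenvalue $5/2$. The average $\lambda_{\rm V}=(\lambda_{\rm V}^\parallel+3\lambda_{\rm V}^\perp)/4$ follows the linearization of Eq.~\eqref{eq:pl}, with the source $\pi^2\mu^2/k^2$. Equation~\eqref{eq:g} then gives $\alpha=(2\cdot3+3\cdot1)/9=1$.

The two-channel approximation uses $\beta_{\rm V}^\perp$ for both vector couplings, so $\alpha=(6-1)/9=5/9$. For one channel, $\delta\beta_\sigma/\lambda_\sigma^*=16v_4\cdot8\pi^2\cdot\mu^2/(2k^2)$, so $\alpha=2$.

\subsection{Yukawa Flow}

In terms of $Y=h^2/(8\pi^2)$ and $X=u/(32\pi^2)$, the two-loop flow of the model~\eqref{eq:Y} is~\cite{Zerf}
\begin{align}
M\partial_MY&=(2+2N)Y^2+32X^2Y-32XY^2+(\tfrac72-6N)Y^3,\nonumber\\
M\partial_MX&=40X^2+4NXY-NY^2+2NY(2Y^2+XY-40X^2)-960X^3 .
\end{align}
Substituting $Y=2y$ and $X=\rho y/2$ gives Eqs.~\eqref{eq:yflow} and~\eqref{eq:R}.

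\section{Two-Loop Mass Parameter}\label{app:2loop}

\subsection{Sum-Integrals}

We work in $d=3-2\epsilon$ spatial dimensions. Let $b_j$ and $f_j$ be the bosonic and fermionic sum-integrals of $1/P^{2j}$, with $P_0=\nu+\I\mu$ for fermions. The spatial integral of one propagator with mass $a$ is
\begin{equation}
\mathcal J(a)=-\frac{a}{4\pi}\Big(\frac{M}{2a}\Big)^{2\epsilon}\big[1+2\epsilon+\mathcal O(\epsilon^2)\big].
\end{equation}
Summing over frequencies gives, to the order needed,
\begin{align}
b_1&=-T^2\,[1+2\epsilon(1+\ell)]\,\zeta(-1+2\epsilon), & b_2&=c\,(1/\epsilon+L_b),\nonumber\\
f_1&=-T^2\,[1+2\epsilon(1+\ell)]\,{\rm Re}\,\zeta(-1+2\epsilon,\tfrac12+\I x), & f_2&=c\,(1/\epsilon+L_f),
\label{eq:b1f1}
\end{align}
with $L_b=2\ell+2\gamma$. At $\epsilon=0$, $b_1=T^2/12$ and $f_1=-T^2/24-\mu^2/(8\pi^2)$. We also use
\begin{equation}
\zeta'(-1)+2\zeta'(-1,\tfrac12)=-\frac{\ln2}{12},\qquad
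\partial_a\zeta'(-1,a)=a-\tfrac12+\ln\frac{\Gamma(a)}{\sqrt{2\pi}},
\end{equation}
from which
\begin{equation}
b_1+2f_1=-T^2x^2+\epsilon\,T^2\big[\tfrac16\ln2-2x^2\ell+4\Phi(x)\big].
\label{eq:comb}
\end{equation}

The only two-loop object needed is the massless sunset $\mathcal S$, the sum-integral of $1/[P^2P'^2(P-P')^2]$ over two fermionic momenta. It is known~\cite{Vuorinen}, and a short derivation is as follows. If three frequencies satisfy $p_1+p_2+p_3=0$, the $d$-dimensional sunset with masses $|p_i|$ factorizes~\cite{DS} into
\begin{equation}
\frac{d-2}{2(d-3)}\sum_{i<j}\frac{\mathcal J(|p_i|)\,\mathcal J(|p_j|)}{p_i\,p_j}.
\end{equation}
We apply this at imaginary $\mu$ and continue analytically. Bosonic sums of $\mathcal J/p$ vanish by symmetry, so the purely bosonic sunset is zero. The fermionic sum is
\begin{equation}
T\sum_n\frac{\mathcal J}{P_0}=\frac{\I Tx}{2\pi}\Big[1+2\epsilon\Big(1+\ell-\frac{\Phi'(x)}{x}\Big)\Big].
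\end{equation}
With $p_1=P_0$ and $p_2=-P_0'$, we obtain
\begin{equation}
\mathcal S=-c\,T^2\big[x^2(1/\epsilon+2+4\ell)-4x\Phi'(x)\big].
\label{eq:sun}
\end{equation}
Its pole equals $c(b_1+2f_1)/\epsilon$, as the three one-loop subdivergences require.

\subsection{Matching}

In a constant background $\varphi$, the masses are $m_\psi^2=h^2\varphi^2$, $m_\sigma^2=m^2+3u\varphi^2$ and $m_\pi^2=m^2+u\varphi^2$. Let $F$, $B_\sigma$ and $B_\pi$ be the corresponding one-propagator sum-integrals. Let $H$ be the bosonic sunsets, and $\mathcal S_{\sigma}$, $\mathcal S_\pi$ the sunsets with two fermion lines. After the Dirac traces, the two-loop potential is
\begin{align}
\mathcal V_2={}&\frac u4\big(3B_\sigma^2+2B_\sigma B_\pi+3B_\pi^2\big)-u^2\varphi^2\big(3H_{\sigma\sigma\sigma}+H_{\sigma\pi\pi}\big)\nonumber\\
&+Nh^2\big[2F^2-2F(B_\sigma+B_\pi)+(4m_\psi^2-m_\sigma^2)\,\mathcal S_\sigma-m_\pi^2\,\mathcal S_\pi\big].
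\end{align}
For the matching, the integrands are expanded in the masses~\cite{KLRS}, so $F=f_1-m_\psi^2f_2$ and $B_i=b_1-m_i^2b_2$. We count $m^2$ and $u$ as $\mathcal O(h^2)$ and abbreviate $w=h^2(h^2-u)$. Including the tree and one-loop terms, the coefficient of $\varphi^2/2$ is
\begin{equation}
\Pi=m_B^2+4u_B(b_1-m^2b_2)-4Nh_B^2f_1-16u^2b_1b_2+16Nh^2u\,f_1b_2+8Nh^4(b_1-f_1)f_2+8Nw\,\mathcal S .
\end{equation}
The bare parameters are
\begin{equation}
m_B^2=m^2\Big[1+\frac c\epsilon(4u+2Nh^2)\Big],\quad
u_B=u+\frac c\epsilon(10u^2+4Nh^2u-4Nh^4),\quad
h_B^2=h^2+\frac c\epsilon(2N+2)h^4 .
\end{equation}
We define $\Pi_1=m^2+4ub_1-4Nh^2f_1$, which at $\epsilon=0$ is the one-loop mass in Eq.~\eqref{eq:m3}. The terms then combine to
\begin{equation}
\Pi=\Pi_1\Big[1+\frac{2Nh^2c}{\epsilon}-4ucL_b\Big]+\frac c\epsilon\big[24u^2b_1-8Nw(b_1+2f_1)\big]+8Nw\,\mathcal S+8Nh^4c\,(b_1-f_1)L_f .
\end{equation}
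The pole in the first bracket is removed by the field renormalization. Finite corrections which multiply $\Pi_1$ can be dropped, since $\Pi_1=\mathcal O(h^4\ln h)$ on the phase boundary. By Eqs.~\eqref{eq:comb} and~\eqref{eq:sun}, the poles proportional to $w$ cancel and leave $-8Nwc\,W$. The only remaining pole is $2cu^2T^2/\epsilon$, which is exactly the mass counterterm of the three-dimensional theory~\cite{AM}. On the boundary we therefore have
\begin{align}
m_3^2(M)={}&m^2+\frac{uT^2}{3}+Nh^2\Big(\frac{T^2}6+\frac{\mu^2}{2\pi^2}\Big)\nonumber\\
&+c\,\Big\{4u^2T^2\Big[\ell+1+\frac{\zeta'(-1)}{\zeta(-1)}\Big]-8NwW+Nh^4\Big(T^2+\frac{\mu^2}{\pi^2}\Big)L_f\Big\}.
\label{eq:m32}
\end{align}

As a check, we apply $M\partial_M$ on the boundary. The first line gives $c[(4u^2-2Nh^4)T^2+(2Nh^4-4Nh^2u)\mu^2/\pi^2]$. The second gives $c[(4u^2+2Nh^4)T^2-(2Nh^4-4Nh^2u)\mu^2/\pi^2]$. Their sum is $8cu^2T^2$, which is the scale dependence of Eq.~\eqref{eq:AM}. Equating Eqs.~\eqref{eq:m32} and~\eqref{eq:AM} and dividing by $h^2$ yields Eq.~\eqref{eq:E}.

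\section{Partial Waves}\label{app:pw}

In terms of Weyl fields, $(\psib\psi)^2+(\psib\I\gamma_5\psi)^2=4(\psi_L^\dagger\psi_R)(\psi_R^\dagger\psi_L)$. Static exchange of $\phi$ with momentum $\vec q$ thus gives the interaction
\begin{equation}
-\frac{2h^2}{\vec q^{\,2}+m_\phi^2}\,(\psi_L^\dagger\psi_R)(\psi_R^\dagger\psi_L),
\end{equation}
which acts only on pairs of opposite chirality.

A right-handed fermion with momentum $\vec p$ and a left-handed one with $-\vec p$ have the same two-spinor $\xi(\hat p)$, with spin along $\hat p$. Let $\mathcal B_{\vec p}=a_{L,-\vec p}\,a_{R,\vec p}$ annihilate such a pair. The exchange turns $(R,\vec p\,)$ into $(L,-\vec p\,')$ and $(L,-\vec p\,)$ into $(R,\vec p\,')$, so $\vec q=\vec p+\vec p\,'$. Normal ordering gives
\begin{equation}
a^\dagger_{L,-\vec p\,'}\,a_{R,\vec p}\;a^\dagger_{R,\vec p\,'}\,a_{L,-\vec p}\;\to\;-\mathcal B^\dagger_{\vec p\,'}\mathcal B_{\vec p}.
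\end{equation}
The coefficient of $\mathcal B^\dagger_{\vec p\,'}\mathcal B_{\vec p}$ in the Hamiltonian is therefore
\begin{equation}
V(\vec p\,',\vec p\,)=\frac{2h^2\,[\xi^\dagger(\hat p')\xi(\hat p)]^2}{(\vec p+\vec p\,')^2+m_\phi^2}.
\end{equation}
The squared overlap is the Wigner function $D^1_{11}$ of the relative rotation. On the Fermi surface, with $\eta=\hat p\cdot\hat p'$, the kernel equals the phase common to all $D^J_{11}$ times
\begin{equation}
V(\eta)=\frac{h^2}{2\mu^2}\,\frac{1+\eta}{1+\eta+\delta}.
\end{equation}
It stays bounded as $m_\phi\to0$, because the chirality-flip vertex vanishes at $\vec q=0$. Soft exchange is thus not enhanced, and retardation and Landau damping do not affect the leading order of Eq.~\eqref{eq:Tp}.

By the orthogonality of the Wigner functions, the eigenvalues of the kernel with respect to $\dd\Omega/(4\pi)$ are
\begin{equation}
V_J=\frac12\int_{-1}^1\!\dd\eta\;V(\eta)\,d^J_{11}(\eta),\qquad d^J_{11}=\frac{1+\eta}{2}\,P^{(0,2)}_{J-1}(\eta).
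\end{equation}
We insert the Rodrigues formula
\begin{equation}
(1+\eta)^2P_n^{(0,2)}(\eta)=\frac{(-1)^n}{2^nn!}\,\partial_\eta^n\big[(1-\eta)^n(1+\eta)^{n+2}\big]
\end{equation}
with $n=J-1$ and integrate by parts $n$ times. The boundary terms vanish, and Eq.~\eqref{eq:VJ} follows.

\end{document}
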